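\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=magenta]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LC}{\mathcal{C}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LR}{\mathcal{R}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\forces}{\mathrel{\Vdash}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Short proofs for equivalence of generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the relation that holds between two generic reals over a countable transitive model when they generate the same extension. Smythe showed that for Cohen forcing it is an increasing union of hyperfinite relations, and recently that it is hyperfinite, whereas for random forcing it is neither amenable nor treeable. We give short, self-contained proofs of these theorems. The Cohen case needs only the basic theorems of forcing, and the random case needs no property~(T).
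\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a countable transitive model of $\ZFC$ and let $\P\in M$ be a partial order. Many different $M$-generic filters on $\P$ may generate one extension of $M$. Smythe \cite{Smythe} proposed to measure this redundancy by the Borel complexity of the relation $\equiv^\P_M$ of generating the same extension. For Cohen forcing $\C$ and random forcing $\B$, generic filters can be traded for generic reals, and the relation becomes
\[
	x\equiv^\P_M y \quad\Longleftrightarrow\quad M[x]=M[y].
\]
The principal results of \cite{Smythe} are that $\equiv^\C_M$ is an increasing union of countably many hyperfinite Borel equivalence relations, and that $\equiv^\B_M$ is neither amenable nor treeable. Our purpose is to prove them more simply.

We recall the terminology from \cite{JKL}. Let $E$ be a Borel equivalence relation with countable classes. It is \emph{finite} if its classes are finite, \emph{hyperfinite} if it is the union of an increasing sequence of finite Borel equivalence relations, and \emph{treeable} if its classes are the components of an acyclic Borel graph. A \emph{field of measures} for $E$ is a Borel map $\nu:E\to[0,1]$ such that each $\nu_x=\nu(x,\cdot)$ is a probability measure on the class of $x$. We call $E$ \emph{(Fr\'echet) amenable} if there is a countable family of fields $\nu^i$ such that $\|\nu^i_x-\nu^i_y\|_1\to0$ for all $(x,y)\in E$. The limit is taken along a fixed iterated Fr\'echet filter, that is, one built from the cofinite filter by a transfinite iteration of Fubini sums. Uniform measures on finite classes show that hyperfinite relations are amenable.

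The original proof for Cohen forcing represents $\equiv^\C_M$ by Borel bijections, using theorems of Vop\v{e}nka--H\'ajek and Maharam--Stone. It then applies the generic hyperfiniteness theorem inside $M$ and transfers the outcome by absoluteness of Borel codes. The closest work to ours is the recent note \cite{Smythe26}, which shows that $\equiv^\C_M$ is in fact hyperfinite, by an argument attributed there to GPT-6 prompted by Vidny\'anszky. That proof keeps the representation and the absoluteness lemmas. In place of generic hyperfiniteness it uses the theorem that locally finite Borel graphs generically have asymptotic separation index at most one \cite[Theorem 4.8(b)]{CJMST}. For other forcings, see \cite{CS,DeBondt,Weltsch}.

We prove the stronger statement, hyperfiniteness, without any of these tools. The class of a Cohen real $x$ is an element of $M[x]$, so constructions on that class have names. One density argument then covers the Cohen reals by sparse sets, and collapsing balls around these sets gives the finite relations we need.

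Several ideas are borrowed. The outer induction, which feeds each finite relation into the next graph and ends with a subrelation of index at most two, is that of \cite{Smythe26}. The passage from index two to hyperfiniteness is \cite[Proposition 1.3(vii)]{JKL}, whose short proof we include. Covers by increasingly sparse sets appear in \cite{MU}. Our Lemma~\ref{lem:three} does the job of the separation theorem of \cite{CJMST}, and is related to the constructions in \cite{CM,GJKS}. What we contribute is the direct proof of that lemma, and the use of names in place of automorphisms and codes.

For random forcing, \cite{Smythe} places Bernoulli shifts inside $\equiv^\B_M$, and rules out treeability by a rigidity theorem for Kazhdan groups applied to $\mathrm{SL}_3(\Z)$. Chen \cite{Chen} has since shown that $\equiv^\B_M$ is not even essentially free. We keep the shift but use the group $\F_2\times\Z$, where $\F_2$ is free on two generators, so that both conclusions follow from one inequality. That such products obstruct treeability goes back to Adams \cite{Adams}, and our argument with paths follows an idea of Pemantle and Peres \cite{PP}.

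Section~\ref{sec:general} sets up notation common to the two forcings. Section~\ref{sec:cohen} treats Cohen reals (Theorem~\ref{thm:cohen}), and Section~\ref{sec:random}, which is independent of it, treats random reals (Theorem~\ref{thm:random}). Section~\ref{sec:questions} records two questions about the method.

\section{General results}\label{sec:general}

From now on $M$ is fixed,\footnote{As in \cite{Smythe}, a large finite fragment of $\ZFC$ suffices, and the countability of $M$ is used only to know that $M$ contains countably many subsets of $\P$.} and $\P$ is either $\C=2^{<\omega}$ or the partial order $\B$ of non-null Borel subsets of $2^\omega$ in $M$. A real $x\in2^\omega$ is \emph{Cohen} if every dense subset of $\C$ in $M$ contains an initial segment of $x$. It is \emph{random} if it avoids every null Borel set coded in $M$. The sets $\LC$ and $\LR$ of such reals are Borel, and $\LR$ is conull.

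The usual correspondence between generic reals and generic filters is a Borel bijection that preserves the extension \cite[\S II.2]{Solovay}, so we work with reals. Write $E$ for $\equiv^\P_M$ on $\LC$ or $\LR$, and $[x]$ for the $E$-class of $x$. Write $\tau^x$ for the value of a name $\tau$ under the filter of $x$. From \cite[Chapter VII]{Kunen} we use the definability of forcing, the truth lemma, the minimality of $M[x]$, and nice names.

Let $N\in M$ be the set of nice names for subsets of $\omega$, which we identify with elements of $2^\omega$. Outside $M$, enumerate $N$ as $\tau_0,\tau_1,\dots$ and put $f_i(x)=\tau_i^x$. The $f_i(x)$ are exactly the reals of $M[x]$. Each $f_i$ is Borel, since a bit of $f_i(x)$ records whether the filter of $x$ meets a fixed countable set of conditions.

By a \emph{graph} we mean a symmetric subset of $E$, with loops allowed. For generic reals $x$ and $y$, let
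\[
	x\,G_n\,y\quad\Longleftrightarrow\quad y=f_i(x)\text{ and }x=f_j(y)\text{ for some }i,j<n.
\]

\begin{lemma}\label{lem:graphs}
	The $G_n$ are Borel graphs which increase to $E$, and each point has at most $n$ neighbors in $G_n$. In particular, $E$ is Borel and has countable classes.
\end{lemma}

\begin{proof}
	By minimality, $M[x]=M[y]$ exactly when $y\in M[x]$ and $x\in M[y]$. Thus $E=\bigcup_nG_n$. The rest is clear from the definition.
\end{proof}

\section{Cohen reals}\label{sec:cohen}

In this section $\P=\C$, and $\dot x$ is the canonical name for the Cohen real.

\begin{thm}\label{thm:cohen}
	The relation $\equiv^\C_M$ is hyperfinite. Hence it is amenable, and it is an increasing union of countably many hyperfinite Borel equivalence relations.
\end{thm}

We build the finite approximations from relations that the extensions can compute.

\begin{defn}
	A relation $R\subseteq E$ is \emph{named} if there is a name $\dot R\in M$ such that $\dot R^x=R\cap[x]^2$ for every $x\in\LC$.
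\end{defn}

\begin{lemma}\label{lem:named}\leavevmode
	\begin{enumerate}[label=\textup{(\alph*)}]
		\item Named relations are Borel.
		\item Let $S\subseteq E$. Suppose that one absolute formula defines $S$ on every class $C$ from $C$, the restrictions to $C$ of finitely many fixed named relations, and a fixed parameter in $M$. Then $S$ is named.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) By the truth lemma, $x\,R\,y$ holds exactly when, for some $i$, we have $y=f_i(x)$ and an initial segment of $x$ forces $(\dot x,\tau_i)\in\dot R$.

	(b) Let $\LD\in M$ be the set of dense subsets of $\C$ in $M$. The class $[x]$ consists of the reals $y\in M[x]$ that have an initial segment in every member of $\LD$ and satisfy $x=\tau^y$ for some $\tau\in N$. So $M[x]$ defines $[x]$ from $x$, $\LD$ and $N$, in the same way for all $x$. It therefore obtains $S\cap[x]^2$ by a fixed instance of Separation whose parameters have fixed names. The usual name for this instance is as required.
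\end{proof}

For example, equality is named, and so is the union of two named relations. Each $G_n$ is named, using the parameter $(\tau_i)_{i<n}\in M$.

The next lemma is where we use that $\C$ is countable in $M$.

\begin{lemma}\label{lem:sparse}
	Let $G$ be a named locally finite graph, with path metric $d$. There is a sequence $(u_k)_{k\geq1}\in M$ of binary strings such that the sets $U_k=\{x\in\LC:u_k\subset x\}$ cover $\LC$, and $d(x,y)>4^{k+1}$ for all distinct $x,y\in U_k$.
\end{lemma}

\begin{proof}
	Let $\varphi(u,k)$ be the statement ``no point other than $\dot x$ within $\dot G$-distance $4^{k+1}$ of $\dot x$ extends $u$'', and let $D_k=\{u:u\forces\varphi(u,k)\}$. The sequence $(D_k)_{k\geq1}$ is in $M$.

	Each $D_k$ is dense. Indeed, given a string $s$, take $x\in\LC$ extending $s$. Balls are finite, so $M[x]\models\varphi(v,k)$ for some $v$ with $s\subseteq v\subset x$. Some $u$ with $v\subseteq u\subset x$ forces $\varphi(v,k)$, and hence forces the weaker statement $\varphi(u,k)$.

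	In $M$, list all strings as $(s_k)_{k\geq1}$ and choose $u_k\in D_k$ extending $s_k$. Then $\{u_k:k\geq1\}$ is a dense set in $M$, so the $U_k$ cover $\LC$. If $x\in U_k$, then $M[x]\models\varphi(u_k,k)$, which gives the bound on distances.
\end{proof}

\begin{lemma}\label{lem:three}
	Let $G$ be a named locally finite graph, and let $F\subseteq G$ be a named equivalence relation on $\LC$. There is a named finite equivalence relation $F'\supseteq F$ such that, among any three pairwise $G$-adjacent points, two are $F'$-equivalent.
\end{lemma}

\begin{proof}
	Take $d$ and $U_k$ from Lemma~\ref{lem:sparse}, and write $B(z,r)$ for closed balls. Let $R_1=F$. Let $R_{k+1}$ be the least equivalence relation that contains $R_k$ and relates each $z\in U_k$ to every point of $B(z,4^k)$.

	We claim that every $R_k$-class has diameter less than $4^k$, and so is finite. This holds for $k=1$ because $F\subseteq G$. Assume it for $k$. For $z\in U_k$, let $K_z$ be the union of the $R_k$-classes that meet $B(z,4^k)$. All points of $K_z$ are at distance less than $2\cdot4^k$ from $z$. Thus the sets $K_z$ have diameter less than $4^{k+1}$, and they are pairwise disjoint by the choice of $U_k$. The $R_{k+1}$-classes are therefore the sets $K_z$ and the remaining $R_k$-classes, which proves the claim.

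	Let $t(x)$ be the least $k$ such that the $R_k$-class of $x$ meets $U_k$. It exists because the $U_k$ cover $\LC$. We have:
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item Every $G$-neighbor of $x$ is $R_{t(x)+1}$-equivalent to $x$.
		\item If $x\,R_k\,y$ and $k\leq\min\{t(x),t(y)\}$, then $t(x)=t(y)$.
	\end{enumerate}
	For (i), let $k=t(x)$ and take $z\in U_k$ with $x\,R_k\,z$. Then $d(x,z)<4^k$, so $x$ and its neighbors lie in $B(z,4^k)$. For (ii), note that $x$ and $y$ have the same $R_j$-class for all $j\geq k$.

	Now define
	\[
		x\,F'\,y\quad\Longleftrightarrow\quad t(x)=t(y)\text{ and }x\,R_{t(x)+1}\,y.
	\]
	This is a finite equivalence relation contained in $E$, and it contains $F$ by (ii) with $k=1$. It is named by Lemma~\ref{lem:named}(b): on each class, it is obtained from $G$, $F$ and $(u_k)_{k\geq1}\in M$ by a recursion on $\omega$ that quantifies only over integers and finite sequences from the class.

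	Finally, let $x,y,z$ be pairwise adjacent, with $t(x)\leq t(y)\leq t(z)$. By (i), all three are $R_{t(x)+1}$-equivalent. If $t(x)=t(y)$, then $x\,F'\,y$. Otherwise (ii), with $k=t(x)+1$, gives $t(y)=t(z)$, and so $y\,F'\,z$.
\end{proof}

The Cohen theorem of \cite{Smythe} is already visible at this point. When $F$ is equality, (i) shows that the finite named relations $R_k$ increase to the connectedness relation of $G$. So the connectedness relations of the $G_n$ are hyperfinite, and they increase to $E$. The relation $F'$ is needed only for the stronger conclusion.

\begin{proof}[Proof of Theorem~\ref{thm:cohen}]
	Let $F_0$ be equality. Given the named finite equivalence relation $F_n$, apply Lemma~\ref{lem:three} to the graph $G_n\cup F_n$ and the relation $F_n$, and call the result $F_{n+1}$. These relations are Borel and increasing; let $F\subseteq E$ be their union. Any three points of an $E$-class are pairwise $G_n$-adjacent for some $n$, so two of them are $F$-equivalent. Thus each $E$-class contains at most two $F$-classes.

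	Let $g(x)=f_i(x)$ for the least $i$ with $f_i(x)\in[x]\setminus[x]_F$, and let $g(x)=x$ if there is no such $i$. Then $g$ is Borel and $[x]=[x]_F\cup[g(x)]_F$. Define
	\[
		x\,S_n\,y\quad\Longleftrightarrow\quad\{[x]_{F_n},[g(x)]_{F_n}\}=\{[y]_{F_n},[g(y)]_{F_n}\}.
	\]
	The $S_n$ are increasing Borel equivalence relations. They are finite and contained in $E$, since $[x]_{S_n}\subseteq[x]_{F_n}\cup[g(x)]_{F_n}$. If $x\,E\,y$, then the displayed equality holds with $F$ in place of $F_n$, as both sides list the $F$-classes in $[x]$. This amounts to two instances of $F$-equivalence, so it holds for $F_n$ once $n$ is large. Hence $E=\bigcup_nS_n$.
\end{proof}

\section{Random reals}\label{sec:random}

In this section $\P=\B$, and $\mu$ is the coin-tossing measure, restricted to $\LR$.

\begin{thm}\label{thm:random}
	The relation $\equiv^\B_M$ is neither amenable nor treeable.
\end{thm}

Let $\Gamma=\F_2\times\Z$, where $a,b$ freely generate $\F_2$ and $c$ generates $\Z$. Identify $\omega$ with $\Gamma$ by a bijection in $M$, and let $\Gamma$ act on $2^\Gamma$ by the shift. Each $\gamma\in\Gamma$ acts through a permutation of coordinates that lies in $M$. It therefore preserves $\mu$ and permutes the null sets coded in $M$. So it preserves $\LR$, and $M[\gamma x]=M[x]$ for $x\in\LR$. If $\gamma\neq1$, its fixed points form a null closed set coded in $M$. Thus $\Gamma$ acts freely on $\LR$, preserving $\mu$, with each orbit inside an $E$-class.

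For a field of measures $\nu$ for $E$ and $\delta\in\{a,b\}$, put
\[
	\varepsilon_\delta(\nu)=\int\|\nu_x-\nu_{\delta x}\|_1\,d\mu(x).
\]
The following is the classical paradox for $\F_2$, transferred to $E$ as in the standard arguments of \cite[\S2]{JKL}.

\begin{lemma}\label{lem:gap}
	Every field of measures $\nu$ for $E$ satisfies $\varepsilon_a(\nu)+\varepsilon_b(\nu)\geq1$.
\end{lemma}

\begin{proof}
	For $x\,E\,y$, take the least $i$ with $f_i(y)\in\F_2x$; there is one since $x\in M[y]$. Define $w(x,y)\in\F_2$ by $w(x,y)x=f_i(y)$. Replacing $x$ by $\delta x$ does not change $i$, so $w(\delta x,y)\delta=w(x,y)$. Define a probability measure on $\F_2$ by
	\[
		m(A)=\int\nu_x\{y:w(x,y)\in A\}\,d\mu(x).
	\]
	Substituting $\delta x$ for $x$ gives $m(A)=\int\nu_{\delta x}\{y:w(x,y)\in A\delta\}\,d\mu(x)$. Hence $m(A\delta)\leq m(A)+\varepsilon_\delta(\nu)$.

	Let $W_s$ be the set of reduced words ending in the letter $s$. Since $\F_2=W_\delta\cup W_{\delta^{-1}}\delta$, we get
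	\[
		1\leq m(W_\delta)+m(W_{\delta^{-1}})+\varepsilon_\delta(\nu).
	\]
	Add these inequalities for $\delta=a,b$, and use that the four sets $W_s$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
	Suppose that fields $\nu^i$ witness amenability. The upper limit along an iterated Fr\'echet filter is an iteration of ordinary upper limits. By induction on the filter, Fatou's inequality $\limsup\int\leq\int\limsup$ therefore holds along it for uniformly bounded Borel functions. It follows that $\varepsilon_a(\nu^i)+\varepsilon_b(\nu^i)\to0$, contrary to Lemma~\ref{lem:gap}.

	Now suppose that $T$ is an acyclic Borel graph whose components are the $E$-classes. Define the length of an edge of $T$ to be the least $n$ such that it belongs to $G_n$, and let $\rho$ be the resulting path metric. Lengths are positive integers, and a point lies on at most $n$ edges of length at most $n$. So $\rho$-balls are finite, and freeness gives $\rho(x,c^nx)\to\infty$ for every $x$.

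	For $n\geq1$, let $p^n_x$ be the measure on edges that gives each edge of the $T$-path from $x$ to $c^nx$ its length as mass. Its total mass is $\rho(x,c^nx)$. Normalize $p^n_x$ and divide the mass of each edge equally between its endpoints. This defines a field of measures $\nu^n$.

	Fix $\delta\in\{a,b\}$ and put $h(x)=\rho(x,\delta x)$. A closed walk in a tree crosses each edge an even number of times. Apply this to the walk through $x$, $c^nx$, $\delta c^nx=c^n\delta x$, $\delta x$ and back to $x$. An edge in the support of just one of $p^n_x$ and $p^n_{\delta x}$ must lie on the path from $x$ to $\delta x$ or on the path from $c^nx$ to $\delta c^nx$. Therefore
	\[
		\|\nu^n_x-\nu^n_{\delta x}\|_1\leq\frac{2\,\|p^n_x-p^n_{\delta x}\|_1}{\|p^n_x\|_1}\leq\frac{2\,(h(x)+h(c^nx))}{\rho(x,c^nx)}.
	\]
	The function $h$ is finite and $h\circ c^n$ has the same distribution as $h$, while the denominator tends to infinity pointwise. So the right side tends to $0$ in measure. The left side is at most $2$, so $\varepsilon_\delta(\nu^n)\to0$ for both $\delta=a$ and $\delta=b$. This again contradicts Lemma~\ref{lem:gap}.
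\end{proof}

\section{Further questions}\label{sec:questions}

The relations $F_n$ in the proof of Theorem~\ref{thm:cohen} are named. The final relations $S_n$ depend on the whole sequence $(F_n)_{n\in\omega}$, and our proof gives no names for them.

\begin{ques}
	Is $\equiv^\C_M$ an increasing union of named finite equivalence relations?
\end{ques}

Named relations make sense for any partial order, so one may look for other instances of Lemma~\ref{lem:sparse}. Random forcing is not one. For the graph joining $x$ to $cx$, a Borel set whose points are more than $4^{k+1}$ apart has measure at most $4^{-k}$, and such sets, one for each $k\geq1$, cannot cover $\LR$.

\begin{ques}
	For which partial orders does Lemma~\ref{lem:sparse} hold, if the strings $u_k$ are replaced by elements of the Boolean completion?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Adams}
S.~Adams, \emph{Indecomposability of treed equivalence relations}, Israel J. Math. \textbf{64} (1988), 362--380.

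\bibitem{CS}
F.~Calderoni and D.~Sinapova, \emph{Forcing, genericity and CBERs}, arXiv:2503.14811.

\bibitem{Chen}
J.~Z.~Chen, \emph{Equivalence of random generics is not essentially free}, arXiv:2608.21706.

\bibitem{CJMST}
C.~T.~Conley, S.~C.~Jackson, A.~S.~Marks, B.~M.~Seward and R.~D.~Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. \textbf{172} (2023), 3175--3226.

\bibitem{CM}
C.~T.~Conley and B.~D.~Miller, \emph{A bound on measurable chromatic numbers of locally finite Borel graphs}, Math. Res. Lett. \textbf{23} (2016), 1633--1644.

\bibitem{DeBondt}
B.~De Bondt, \emph{A family of forcings with hyperfinite equivalence of generics}, arXiv:2611.34109.

\bibitem{GJKS}
S.~Gao, S.~Jackson, E.~Krohne and B.~Seward, \emph{Forcing constructions and countable Borel equivalence relations}, arXiv:1503.07822.

\bibitem{JKL}
S.~Jackson, A.~S.~Kechris and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

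\bibitem{Kunen}
K.~Kunen, \emph{Set theory: an introduction to independence proofs}, North-Holland, 1980.

\bibitem{MU}
A.~Marks and S.~Unger, \emph{Baire measurable paradoxical decompositions via matchings}, Adv. Math. \textbf{289} (2016), 397--410.

\bibitem{PP}
R.~Pemantle and Y.~Peres, \emph{Nonamenable products are not treeable}, Israel J. Math. \textbf{118} (2000), 147--155.

\bibitem{Smythe}
I.~B.~Smythe, \emph{Equivalence of generics}, Arch. Math. Logic \textbf{61} (2022), 795--812; arXiv:1810.04704.

\bibitem{Smythe26}
I.~B.~Smythe, \emph{Equivalence of Cohen generics is hyperfinite}, arXiv:2611.30679.

\bibitem{Solovay}
R.~M.~Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) \textbf{92} (1970), 1--56.

\bibitem{Weltsch}
B.-Z.~Weltsch, \emph{Mathias forcing and hyperfiniteness}, arXiv:2612.07318.

\end{thebibliography}

\end{document}
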